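\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\bar\xi}
\newcommand{\bF}{\bar F}
\newcommand{\bH}{\bar H}
\newcommand{\xp}{\xi_\Pi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\begin{center}
{\Large\bf Scaling limits for branching random walk in unbounded}\\[1mm]
{\Large\bf random environment: all tail indices, and a converse}\\[6mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
We study branching random walk on $\Z^d$ with unbounded i.i.d.\ branching rates. For Pareto rates of index $\alpha>d$, Ortgiese and Roberts proved that the hitting times, particle numbers and support converge to a Poisson ``lilypad'' model. We prove a scaling limit for every tail index $\alpha\in(0,\infty]$. For $\alpha=d$ the limit is a lilypad model indexed by the whole time axis, and for $\alpha<d$ it describes the last moments before an explosion. We also prove a converse: among all unbounded i.i.d.\ potentials, a non-trivial continuous limit with time measured from zero exists exactly when the tail has an index in $(d,\infty]$. The proofs yield an integral test for explosion, an almost sure lilypad approximation for every non-explosive potential, and the growth law at $\alpha=d$.
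\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Let $\xi=\{\xi(z):z\in\Z^d\}$ be an i.i.d.\ non-negative potential and place one particle at the origin. Particles act independently: each jumps to each neighbouring site at rate $1$, and splits in two at rate $\xi(z)$ while at $z$. The model goes back to G\"artner and Molchanov \cite{GM90}. Given $\xi$, the mean number of particles solves the parabolic Anderson model (PAM). For Pareto potentials the PAM is understood in great detail \cite{HMS08,KLMS09,Sid26}. See \cite{Kon20} for a survey of the branching model.

The work closest to ours is that of Ortgiese and Roberts, who treat the particle system itself when $\P(\xi(0)>x)=x^{-\alpha}$ for $x\ge1$ and $\alpha>d$. In \cite{OR16} they approximate it, in probability, by a system of growing balls called lilypads. In \cite{OR17} they prove one-point localization. The main theorem of \cite{OR18} says that the rescaled hitting times, particle numbers and support converge jointly to a lilypad model built on a Poisson process. Bounded environments behave differently: for a discrete-time variant, Comets and Popov \cite{CP07} obtain deterministic shape theorems.

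Our aim is to find the full scope of the scaling limit of \cite{OR18}. The restriction $\alpha>d$ there is essential to the method. It makes the time spent near the origin negligible, so that the limit can be started from a single point at time zero. For $\alpha\le d$ the system spends much longer reaching a spatial scale than crossing it, and an approximation of the hitting times with small relative error says nothing about the crossing. We show that a scaling limit exists nevertheless, because the system forgets its past whenever it passes through a certain configuration of the potential, which we call a gate. We then determine exactly which unbounded potentials have a limit of the original kind.

\subsection{Definitions and notation}

We write $|\cdot|$ for the $L^1$-norm, $B(r)$ for the closed ball of radius $r$ about $0$, and $e_1=(1,0,\dots,0)$. Functions on $\Z^d$ are extended to $\R^d$ by rounding. Constants $c,C$ may change from line to line. The only standing assumption on the i.i.d.\ potential is that
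\[\bF(x):=\P(\xi(0)>x)>0\qquad\text{for all }x.\]
Put $\bx=\xi\vee e$ and $\xi^*(r)=\max_{z\in B(r)\cap\Z^d}\bx(z)$. For $x\ge e$ let $v(x)=x/\log x$. This function is increasing, and $v(ux)\le uv(x)$ for $u\ge1$. The scales of potential and time that belong to the spatial scale $R\geq 1$ are
\[a(R)=\inf\{x\ge e:\bF(x)\le R^{-d}\},\qquad \tau(R)=\frac{R}{v(a(R))}.\]
We say that $\xi$ has \emph{tail index} $\alpha\in(0,\infty]$ if $\bF(ux)/\bF(x)\to u^{-\alpha}$ as $x\to\infty$ for all $u>1$. Equivalently, $a$ is regularly varying with index $d/\alpha$ \cite[Prop.~0.8]{Res87}. Then $\tau$ is regularly varying with index $1-d/\alpha$. Weibull and double-exponential potentials have $\alpha=\infty$.

\medskip\noindent\textbf{The branching system}

Let $P^\xi_y$ be the law of the system started from one particle at $y$ in the environment $\xi$. Under $\P$ we start at $0$ and also average over $\xi$. We construct the system on its genealogical tree, so that the number $N(z,t)\in\N_0\cup\{\infty\}$ of particles at $z$ is defined at every time $t\ge0$. Set $N(z,t)=0$ for $t<0$, and
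\[H(z)=\inf\{t:N(z,t)\ge1\},\qquad \sigma(r)=\inf_{|z|>r}H(z),\qquad \zeta=\lim_{r\to\infty}\sigma(r).\]
Before the \emph{explosion time} $\zeta$ there are finitely many particles. If $\xi$ has tail index $\alpha$, we measure time from
\[\Theta_R=0\ \text{ if }\alpha>d,\qquad \Theta_R=H(Re_1)\ \text{ if }\alpha=d,\qquad \Theta_R=\zeta\ \text{ if }\alpha<d.\]
We will see that $\Theta_R$ is finite. The rescaled hitting times, particle numbers and support are
\begin{gather*}
H_R(z)=\frac{H(Rz)-\Theta_R}{\tau(R)},\qquad
M_R(z,t)=\frac{\log_+N(Rz,\Theta_R+t\tau(R))}{R\log a(R)},\\
S_R(t)=\{0\}\cup\{z\in R^{-1}\Z^d:H_R(z)\le t\}.
\end{gather*}

\medskip\noindent\textbf{The scaling limit}

For $\alpha<\infty$ let $\Pi$ be a Poisson process on $\R^d\times(0,\infty)$ with intensity $dz\otimes\alpha x^{-\alpha-1}dx$. We write $y\in\Pi$ if $y$ is the position of a point, and call its mark $\xp(y)$ its potential. For $x\in\Pi$, $z\in\R^d$ and $u\ge0$ let
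\begin{equation}\label{eq:D}
D(x,z,u)=\inf\Big\{\sum_{i=0}^k\frac{|y_{i+1}-y_i|}{\xp(y_i)}+\frac{u}{\xp(y_k)}\Big\},\qquad D(x,z)=D(x,z,0).
\end{equation}
The infimum is over \emph{paths} with vertices $y_0=x,y_1,\dots,y_k\in\Pi$, $k\geq0$, and endpoint $y_{k+1}=z$. The expression in braces is the \emph{cost}. Deleting a vertex whose potential does not exceed that of its predecessor cannot increase the cost, so we may assume that potentials increase along a path.

When $\alpha\le d$, paths cannot start from the origin at finite cost. We use instead a Busemann function, a familiar device in first-passage percolation \cite{New95}:
\begin{equation}\label{eq:h}
h(z)-h(z')=\lim_{x\to0,\ x\in\Pi}\big(D(x,z)-D(x,z')\big),\qquad z,z'\ne0.
\end{equation}
By Proposition \ref{prop:poisson}, this determines $h$ up to a constant, and $h$ has limits $h(0)$ at the origin and $h(\infty)$ at infinity. The first is finite exactly when $\alpha>d$, and the second exactly when $\alpha<d$. We fix the constant by
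\[h(0)=0\ \text{ if }\alpha>d,\qquad h(e_1)=0\ \text{ if }\alpha=d,\qquad h(\infty)=0\ \text{ if }\alpha<d.\]
For $t<h(\infty)$ define
\[m(z,t)=\sup_{y\in\Pi}\big(\xp(y)(t-h(y))-|z-y|\big)_+,\qquad s(t)=\{0\}\cup\{z\neq0:h(z)\le t\}.\]
For $\alpha=\infty$ we put $h(z)=|z|$, $m(z,t)=(t-|z|)_+$ and $s(t)=B(t_+)$.

\medskip\noindent\textbf{Topologies}

For hitting times we use uniform convergence on compact subsets of $\R^d$ if $\alpha>d$, and of $\R^d\setminus\{0\}$ if $\alpha\le d$. For particle numbers we use uniform convergence on $\R^d\times(-\infty,t^*]$ for each $t^*<h(\infty)$. For supports we use the Hausdorff distance, uniformly on the same time intervals. Convergence in law means that, along any sequence of parameters, the objects can be coupled so as to converge in probability. As the limits are continuous, this is ordinary weak convergence, by Skorokhod's representation theorem.

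\subsection{Main results}

\begin{thm}\label{thm:main}
If $\xi$ has tail index $\alpha\in(0,\infty]$, then $(H_R,M_R,S_R)$ converges in law to $(h,m,s)$ as $R\to\infty$.
\end{thm}

For a Pareto potential with $\alpha>d$, put $q=d/(\alpha-d)$ and $R=(T/\log T)^{q+1}$. Then $\tau(R)\sim qT$, and we recover \cite[Theorem 1.1]{OR18}, whose limit is $(qh(z),qm(z,t/q),s(t/q))$ in our notation.

The next theorem identifies all potentials for which a limit of that kind exists. It assumes nothing about the form of the limit or of the scaling functions.

\begin{thm}\label{thm:converse}
For any unbounded i.i.d.\ potential the following are equivalent.
\begin{itemize}
\item[(i)] There are deterministic $r(T)\to\infty$ and $b(T)>0$ such that
\[\Big(\frac{H(r(T)z)}{T},\ \frac{\log_+N(r(T)z,tT)}{b(T)}\Big)_{z\in\R^d,\,t\ge0}\]
converges in law as $T\to\infty$, locally uniformly, to a pair $(h,m)$ of finite continuous functions for which, almost surely, $h(z)\to\infty$ as $|z|\to\infty$ and $m\not\equiv0$.
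\item[(ii)] The potential has a tail index $\alpha\in(d,\infty]$.
\end{itemize}
\end{thm}

As an application of Theorem \ref{thm:main} we find the rate of growth at the critical index.

\begin{thm}\label{thm:critical}
There is $\mu\in(0,\infty)$, depending only on $d$, with the following property. If $\xi$ has tail index $d$ and $z\ne0$, then in probability as $R\to\infty$,
\[\frac{H(Rz)}{\int_1^R\tau(r)\,dr/r}\to\mu\qquad\text{or}\qquad\frac{\zeta-H(Rz)}{\int_R^\infty\tau(r)\,dr/r}\to\mu,\]
according as $\int_1^\infty\tau(r)\,dr/r$ is infinite or finite. For the Pareto potential with $\alpha=d$, in probability as $t\to\infty$,
\[\frac{\log\max\{|z|:H(z)\le t\}}{\sqrt t}\to\sqrt{\frac2\mu}\qquad\text{and}\qquad\frac{\log\log\sum_zN(z,t)}{\sqrt t}\to\sqrt{\frac2\mu}.\]
\end{thm}

Bocharov and Harris \cite{BH14} found spread of the same order for the deterministic potential $\beta|z|$ on $\Z$, and explosion for $\beta|z|^p$ with $p>1$. Our constant $\mu$ is given by \eqref{eq:mu}, but we do not evaluate it. We also leave open a version of Theorem \ref{thm:main} for $\alpha=d$ centred at a deterministic time.

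\subsection{The discrete lilypad model}

We adapt the lilypad model of \cite{OR16} to general potentials by giving the site $y$ the speed $v(\bx(y))$. For $z\in\Z^d$ and $u\ge0$ let
\[h_\xi(z,u)=\inf\Big\{\sum_{i=0}^k\frac{|y_{i+1}-y_i|}{v(\bx(y_i))}+\frac{u}{\bx(y_k)}\ :\ k\ge0,\ y_i\in\Z^d,\ y_0=0,\ y_{k+1}=z\Big\},\]
let $h_\xi(z)=h_\xi(z,0)$, and set
\[m_\xi(z,t)=\sup_{y\in\Z^d}\big(\bx(y)(t-h_\xi(y))-|z-y|\log\bx(y)\big)_+.\]
Thus $m_\xi(z,t)>u$ if and only if $h_\xi(z,u)<t$. The following result requires no regularity of the tail.

\begin{thm}\label{thm:discrete}
For any unbounded i.i.d.\ potential, $\zeta<\infty$ almost surely if
\begin{equation}\label{eq:test}
\int_e^\infty\frac{\log x}{x^2\,\bF(x)^{1/d}}\,dx<\infty,
\end{equation}
and $\zeta=\infty$ almost surely otherwise. In the latter case, for each $\eps\in(0,1)$ there is an almost surely finite random $C$ such that for all $z\in\Z^d$ and $t\ge0$,
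\begin{gather*}
(1-\eps)h_\xi(z)-C\le H(z)\le(1+\eps)h_\xi(z)+C,\\
m_\xi(z,(1-\eps)t-C)\le\log_+N(z,t)\le m_\xi(z,(1+\eps)t+C).
\end{gather*}
\end{thm}

The threshold differs from that of the PAM, which is finite if and only if $\E[v(\bx(0))^d]<\infty$ \cite{GM90}. If $\bF(x)\sim x^{-d}(\log x)^\beta$, then the PAM is finite exactly when $\beta<d-1$, while the population stays finite exactly when $\beta\le2d$. Our proof reduces explosion to the convergence of a series of extreme values, as do the criteria of Amini, Devroye, Griffiths and Olver \cite{ADGO13} for heavy-tailed trees.

Section \ref{sec:discrete} proves two estimates in a fixed environment and deduces Theorem \ref{thm:discrete}. Theorems \ref{thm:main}, \ref{thm:converse} and \ref{thm:critical} are proved in Sections \ref{sec:scaling}, \ref{sec:converse} and \ref{sec:critical}. The lilypad picture is due to Ortgiese and Roberts, but we do not use their theorems.

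\subsection{Background on point processes and regular variation}\label{ssn:background}

If $\xi$ has tail index $\alpha<\infty$, then $R^d\bF(xa(R))\to x^{-\alpha}$, and the point process $\Pi_R$ with points $(z/R,\xi(z)/a(R))$ converges in law to $\Pi$, vaguely on $\R^d\times(0,\infty]$ \cite[Prop.~3.21]{Res87}. Along a given sequence $R\to\infty$ we couple the environments so that this convergence is almost sure. Then, for fixed $\Lambda,\kappa>0$, the finitely many points of $\Pi_R$ in $B(\Lambda)\times(\kappa,\infty)$ converge to those of $\Pi$. As in \cite{OR18}, we pass to the limit by reducing to such a finite set.

We also use standard facts from \cite[Sections 1.4--1.5]{BGT87}: Potter's bounds, Karamata's theorem, and the characterization theorem. The last says that a positive measurable $f$ is regularly varying if $f(\lambda R)/f(R)$ has a positive finite limit for all $\lambda$ in a set of positive measure.

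\section{Proof of the discrete lilypad approximation}\label{sec:discrete}

Call a particle that is at $y$ at time $s$ \emph{$\eps$-prolific} if, for all $z\in\Z^d$ and $u\ge0$, it has at least $e^u$ descendants at $z$ at every time
\[t\ge s+(1+\eps)\Big(\frac{|z-y|+3}{v(\bx(y))}+\frac{u}{\bx(y)}\Big).\]
The next two lemmas hold for every function $\xi:\Z^d\to[0,\infty)$, with constants depending only on $d$ and $\eps$.

\begin{lem}\label{le:lower}
For $\eps\in(0,1]$, the initial particle is $\eps$-prolific with $P_y^\xi$-probability at least $1-C_\eps/\bx(y)$.
\end{lem}

\begin{lem}\label{le:upper}
Let $\eps\in(0,1)$, $K\ge2$ and $\ell\ge\ell_0(\eps)$, and put $\xi_\ell=\xi\vee\ell$. Start from a finite configuration with $\nu(x)$ particles at $x$. With probability at least $1-C/K$ the following holds for all $z$ and all $t,u\ge0$. If $N(z,t)\ge e^u$, then there are sites $y_0,\dots,y_k$ and $y_{k+1}=z$ with $\nu(y_0)\ge1$ and $\xi_\ell(y_0)<\dots<\xi_\ell(y_k)$ such that
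\[(1-\eps)\Big(\sum_{i=0}^k\frac{|y_{i+1}-y_i|}{v(\xi_\ell(y_i))}+\frac{u}{\xi_\ell(y_k)}\Big)\le t+\frac{\log\nu(y_0)+C_\eps(|y_0|+\log K)}{\ell}.\]
\end{lem}

We first show how the theorem follows, and then prove the lemmas.

\subsection{Proof of Theorem \ref{thm:discrete}}

We claim that for each $\eps\in(0,1)$ there is almost surely a finite $C$ such that, for all $z$ and all $t,u\ge0$,
\begin{align}
N(z,t)\ge e^u\quad&\Longrightarrow\quad(1-\eps)h_\xi(z,u)\le t+C,\label{eq:U}\\
\zeta=\infty\ \text{ and }\ t\ge(1+\eps)h_\xi(z,u)+C\quad&\Longrightarrow\quad N(z,t)\ge e^u.\label{eq:L}
\end{align}
When $\zeta=\infty$ these imply all the inequalities in the theorem.

\emph{Proof of \eqref{eq:U}.} Fix $\ell\ge\ell_0(\eps)\vee e$. Almost surely the conclusion of Lemma \ref{le:upper} holds for some $K$. In the path that it provides, $y_0=0$ and $\xi_\ell(y_i)=\bx(y_i)$ for $1\le i\le k$. Fix a site $w$ with $\xi(w)\ge\xi_\ell(0)$. The cost of $0,w,y_1,\dots,y_{k+1}$ exceeds the bracket in the lemma by at most $2|w|$, which gives \eqref{eq:U}.

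\emph{Proof of \eqref{eq:L}.} The line of descent that always follows the first child is a simple random walk independent of $\xi$. It visits infinitely many sites, and hence sites of arbitrarily large potential. Apply Lemma \ref{le:lower} at its first visit to $\{\xi\ge x\}$ and let $x\to\infty$. This shows that almost surely $N(z,t)\to\infty$ for every $z$. In particular $H(y)$ and $G(y)=\inf\{t:N(y,t)\ge e^{|y|}\}$ are finite for all $y$.

Suppose that $\xi(y)\ge2C_\eps$. By the strong Markov property, the probability that $G(y)<\zeta$ and that none of the particles at $y$ at time $G(y)$ is $\eps$-prolific is at most $2^{-e^{|y|}}$. By Borel--Cantelli, on $\{\zeta=\infty\}$ there is a random $\ell\ge\exp(2/\eps^2)$ such that each $y$ with $\xi(y)\ge\ell$ carries an $\eps$-prolific particle at time $G(y)$. Fix $w$ with $\xi(w)\ge\ell\vee\xi(0)$.

Take a path for $(z,u)$ of cost $\kappa$, and replace its first vertex by $y_0=w$. Let $y_{i+1}$ be the first vertex after $y_i$ with potential greater than $(1+\eps)\xi(y_i)$. Stop at $y_k$ when there is no such vertex, and put $y_{k+1}=z$. By the triangle inequality the new path has cost $\kappa'\le(1+\eps)(\kappa+|w|)$. Using the prolific particles at $y_0,\dots,y_k$ in turn, we get $N(z,t)\ge e^u$ whenever
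\[t\ge G(w)+(1+\eps)\Big(\kappa'+\sum_{i=0}^k\frac{3}{v(\xi(y_i))}+\sum_{i=0}^{k-1}\frac{|y_{i+1}|}{\xi(y_i)}\Big).\]
The potentials grow geometrically, so the first sum is bounded in terms of $\eps$, and $\sum_{i\ge j}1/\xi(y_i)\le2/(\eps\xi(y_j))$. Since $|y_{i+1}|\le|w|+\sum_{j\le i}|y_{j+1}-y_j|$, the second sum is at most
\[\frac2\eps\Big(|w|+\frac{\kappa'}{\log\ell}\Big)\le\frac{2|w|}{\eps}+\eps\kappa'.\]
This proves \eqref{eq:L} with $(1+\eps)^3$ in place of $1+\eps$, which is enough.

\emph{Explosion.} On a path from $0$ to $z$, and for an integer $0\le n<|z|$, the first leg that ends outside $B(n)$ has speed at most $v(\xi^*(n))$. A leg of length $l$ plays this role for at most $l$ values of $n$. This gives the first of the bounds
\begin{equation}\label{eq:shells}
h_\xi(z)\ge\sum_{0\le n<|z|}\frac1{v(\xi^*(n))},\qquad \max_{B(2^{k+1})}h_\xi\le\max_{B(2^k)}h_\xi+\frac{3\cdot2^k}{v(\xi^*(2^k))}.
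\end{equation}
For the second, go through the best site of $B(2^k)$. Let $\Sigma=\sum_{n\ge0}1/v(\xi^*(n))$. If $\Sigma=\infty$, then $h_\xi(z)\to\infty$, and $\zeta=\infty$ by \eqref{eq:U}. If $\Sigma<\infty$, then $h_\xi$ is bounded by Cauchy condensation. In that case $\zeta=\infty$ is impossible, since \eqref{eq:L} would make $H$ bounded.

Let $n_x$ be the distance from $0$ to $\{\xi>x\}$. Then
\[\Sigma=\int_e^\infty n_x\,\frac{\log x-1}{x^2}\,dx,\qquad \P(n_x>n)=(1-\bF(x))^{\#(B(n)\cap\Z^d)}.\]
Hence $\E n_x\le C\bF(x)^{-1/d}$, and \eqref{eq:test} implies $\E\Sigma<\infty$. Conversely, suppose that $\P(\Sigma\le n)=2p>0$ for some $n$. For small $c>0$ and all large $x$ we have $\P(n_x\le c\bF(x)^{-1/d})\le p$, so $\E[n_x;\Sigma\le n]\ge pc\bF(x)^{-1/d}$. As $\E[\Sigma;\Sigma\le n]\le n$, this implies \eqref{eq:test}.\qed

\subsection{The lower bound}

As in \cite{OR16}, particles breed at $y$ and then run quickly to their destination. We need a version that is uniform in the destination and the time.

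\begin{proof}[Proof of Lemma \ref{le:lower}]
We may assume that $x=\xi(y)$ is large in terms of $\eps$. Put $\beta=x-2d$. The number $Z_t$ of particles whose ancestral lines have never left $y$ is a birth--death process with rates $x$ and $2d$. The martingale $e^{-\beta t}Z_t$ converges to a variable $W$ that vanishes with probability $2d/x$ and is otherwise exponential with mean $x/\beta$. So $\P(W\le2/x)\le C/x$. If the martingale falls below $1/x$, then $W\le2/x$ with conditional probability at least $1/2$, by Markov's inequality. Therefore, with probability at least $1-C/x$,
\begin{equation}\label{eq:bd}
Z_t\ge e^{\beta t}/x\qquad\text{for all }t\ge0.
\end{equation}

Fix $k\in\N_0$ and $z$, and put $n=|z-y|$. Follow the first-child line of each particle counted by $Z_{k/x}$. These lines are independent random walks. Each traverses a given shortest path to $z$ in time $n/x$, and then rests for time $1/x$, with probability
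\[e^{-2d(n+1)/x}\frac{(n/x)^n}{n!}\ge e^{-2d(n+1)/x}x^{-n}.\]
If \eqref{eq:bd} holds at time $k/x$, the number of successes is conditionally binomial with mean at least
\[\mu_{k,n}=x^{-n-1}\exp\big(\beta k/x-2d(n+1)/x\big).\]
By Chebyshev's inequality it is less than $\mu_{k,n}/2$ with probability at most $4/\mu_{k,n}$. Since $\mu_{k+1,n}\ge e^{1/2}\mu_{k,n}$, the sum of these probabilities over all $(k,z)$ with $\mu_{k,n}\ge xe^n$ is at most $C/x$.

Now let $t\ge(1+\eps)((n+3)\log x+u)/x$, and choose $k$ with $k+n\le xt<k+n+1$. For large $x$,
\[\log\mu_{k,n}\ge\beta t-(n+1)(\log x+1)\ge u+n+\log x.\]
So, outside the exceptional events above, $N(z,t)\ge\mu_{k,n}/2\ge e^u$.
\end{proof}

\subsection{The upper bound}

A first moment bound for the whole system would only give the PAM. We therefore condition on the particles that arrive at a site, as is done for one site in \cite{OR17}, and combine the resulting bounds over all sites.

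\begin{proof}[Proof of Lemma \ref{le:upper}]
It suffices to obtain the factor $1-3\eps$. Let $\lambda(y)$ be the least number of the form $\ell(1+\eps)^j$, $j\in\N$, that is at least $(1+\eps)\xi_\ell(y)$. Put $\theta(y)=\log(\eps\lambda(y)/4d)$. If $\ell$ is large, then $\theta(y)-6/\eps\ge(1-\eps)\log\lambda(y)$. Moreover
\begin{equation}\label{eq:gen}
\xi(x)+2de^{\theta(y)}\le\lambda(y)\qquad\text{whenever }\lambda(x)\le\lambda(y).
\end{equation}

Give each particle a \emph{base}, which its children inherit. An initial particle is based at its starting site and counts as an \emph{arrival} there at time $0$. When a particle based at $y$ jumps to a site $z$ with $\lambda(z)>\lambda(y)$, its base becomes $z$, and we speak of an arrival at $z$ from $y$. Let $A_{y,z}$ list the times of these arrivals, and let $N_y(z,t)$ count the particles at $z$ at time $t$ that are based at $y$. Let $W_y$ be the sum of $e^{-\lambda(y)s}$ over the times $s$ of all arrivals at $y$.

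\emph{Step 1: one base.} Fix $y$ and $z$. Consider the family of one particle started at $y$ at time $0$. Give a member at $x$ at time $t$ the weight $\exp(-\lambda(y)t-\theta(y)|x-z|)$, and freeze the member and its weight when its base changes. By \eqref{eq:gen} the total weight $U(t)$ is a supermartingale, and $U(0)=e^{-\theta(y)|z-y|}$.

The arrival times $s_i$ at $y$ are determined by the initial configuration and the particles whose bases have smaller $\lambda$. Given these times, the families of the arrivals are independent, with total weights $U_i$ distributed as $U$. So $\sum_ie^{-\lambda(y)s_i}U_i((t-s_i)_+)$ is conditionally a non-negative supermartingale with initial value $W_ye^{-\theta(y)|z-y|}$, provided that this is finite. Put $c_d=\sum_xe^{-|x|}$. By the maximal inequality, with probability at least $1-c_d^2/K$ we have for all $y,z$
\begin{equation}\label{eq:good}
\max\Big\{\sup_te^{-\lambda(y)t}N_y(z,t),\ \sum_{s\in A_{y,z}}e^{-\lambda(y)s}\Big\}\le Ke^{|y|+|z|}\,W_y\,e^{-\theta(y)|z-y|}.
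\end{equation}
We work on this event.

\emph{Step 2: a modified cost.} Define
\[f(y,z)=\frac{\theta(y)|z-y|-2|y|-|z|-\log(2c_dK)}{\lambda(y)}.\]
Call $y_0,\dots,y_k$ a \emph{chain} if $\nu(y_0)\ge1$ and $\lambda$ increases strictly along it. Along a chain $\sum_{i\ge j}1/\lambda(y_i)\le2/(\eps\lambda(y_j))$. Also $|y_i|$ and $|y_{i+1}|$ are at most $|y_0|+\sum_{j\le i}|y_{j+1}-y_j|$. Hence, for any chain and any further site $y_{k+1}$,
\begin{equation}\label{eq:modcost}
\sum_{i=0}^kf(y_i,y_{i+1})\ge(1-\eps)\sum_{i=0}^k\frac{|y_{i+1}-y_i|}{v(\lambda(y_i))}-\frac{C_\eps(|y_0|+\log K)}{\ell}.
\end{equation}
Let $g(z)$ be the infimum of $-\log(2\nu(y_0))/\lambda(y_0)+\sum_{i<k}f(y_i,y_{i+1})$ over chains with $y_k=z$. By \eqref{eq:modcost}, $g(z)>-\infty$.

\emph{Step 3: all bases.} We show by induction on $\lambda(z)$ that $W_z\le e^{-\lambda(z)g(z)}$. If $g(z)=\infty$ there are no arrivals at $z$, so assume otherwise. If $\lambda(y)<\lambda(z)$, then $g(z)\le g(y)+f(y,z)$, and \eqref{eq:good} with the induction hypothesis gives
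\[\sum_{s\in A_{y,z}}e^{-\lambda(y)(s-g(z))}\le\frac{e^{-|y|}}{2c_d}.\]
Every term is at most $1$, so the inequality remains true with the larger rate $\lambda(z)$ in place of $\lambda(y)$. Summing over $y$ gives at most $1/2$. The initial particles contribute $\nu(z)e^{\lambda(z)g(z)}\le1/2$, and the induction is complete.

Using \eqref{eq:good} once more,
\[N(z,t)=\sum_yN_y(z,t)\le\tfrac12\sup_y\exp\big\{\lambda(y)\big(t-g(y)-f(y,z)\big)\big\}.\]
So if $N(z,t)\ge e^u$, there is a chain such that, with $y_{k+1}=z$,
\[\sum_{i=0}^kf(y_i,y_{i+1})+\frac{u}{\lambda(y_k)}\le t+\frac{\log(2\nu(y_0))}{\lambda(y_0)}.\]
The lemma follows from \eqref{eq:modcost} and $\xi_\ell\le\lambda\le(1+\eps)^2\xi_\ell$.
\end{proof}

\section{Proof of the scaling limit}\label{sec:scaling}

In this section $\xi$ has tail index $\alpha$. Section \ref{ssn:cover} bounds cover times and settles the case $\alpha=\infty$. In Section \ref{ssn:gates} we introduce gates, each with a distinguished point called its keeper, and construct the limit. Section \ref{ssn:reach} shows that the branching system hits the keeper before it leaves the gate. Section \ref{ssn:beyond} shows that afterwards it behaves as if it had been started from one particle at the keeper. Section \ref{ssn:proof} combines these facts.

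\subsection{Cover times and light tails}\label{ssn:cover}

Let $\bH(r)=\zeta\wedge\max_{|z|\le r}H(z)$. This is finite, and $\sigma(r)\le\bH(r+1)$, so $\bH(r)\uparrow\zeta$. Put $Q_k=2^k/v(\xi^*(2^k))$.

\begin{lem}\label{le:cover}
We have $\E Q_k^2\le C\tau(2^k)^2$. If $\alpha<\infty$, then almost surely $\bH(2^{k+1})-\bH(2^k)\le12Q_k$ for all large $k$.
\end{lem}

\begin{proof}
By the definition of $a$, for $1\le u\le r$,
\begin{equation}\label{eq:max}
\P\big(\xi^*(r)>a(ur)\big)\le Cu^{-d},\qquad \P\big(\xi^*(r)<a(r/u)\big)\le e^{-cu^d}.
\end{equation}
Potter's bounds give $a(r)/a(r/u)\le Cu^C$, and $\xi^*(r)\ge e=a(1)$. So $a(r)/\xi^*(r)$ is bounded in $L^2$, which proves the first claim.

Let $Y_k$ be a best site of $B(2^k)$. The probability that $H(Y_k)<\zeta$ and the first particle at $Y_k$ is not $1$-prolific is at most $C\E[1/\xi^*(2^k)]\le C/a(2^k)$. This is summable if $\alpha<\infty$. The descendants of a $1$-prolific particle at $Y_k$ cover $B(2^{k+1})$ within time $12Q_k$. If instead $H(Y_k)\ge\zeta$, then $\bH(2^{k+1})=\bH(2^k)=\zeta$.
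\end{proof}

Let $\alpha<\infty$ and put $\gamma=\frac12\min(1,d/\alpha)$. Summing the bounds of the lemma and using the regular variation of $\tau$, we obtain for every $\eps>0$
\begin{align}
&\sigma(R)/R^{1-\gamma}\to0\quad\text{in probability},\label{eq:crude}\\
&\lim_{\delta\downarrow0}\limsup_{R\to\infty}\P\big(\bH(\delta R)>\eps\tau(R)\big)=0&&\text{if }\alpha>d,\label{eq:start}\\
&\lim_{\Lambda\to\infty}\limsup_{R\to\infty}\P\big(\zeta-\bH(\Lambda R)>\eps\tau(R)\big)=0&&\text{if }\alpha<d.\label{eq:end}
\end{align}
By Theorem \ref{thm:discrete}, $\zeta=\infty$ if $d<\alpha\le\infty$, and $\zeta<\infty$ if $\alpha<d$.

\begin{proof}[Proof of Theorem \ref{thm:main} for $\alpha=\infty$]
Here $a$ is slowly varying, so \eqref{eq:max} gives $\xi^*(\Lambda R)/a(R)\to1$ in probability for every $\Lambda>0$. We claim that, in probability and uniformly in $z$ and $u\geq0$,
\[\frac{h_\xi(Rz,uR\log a(R))}{\tau(R)}\wedge\Lambda\to(|z|+u)\wedge\Lambda.\]
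A path that leaves $B(\Lambda R)$ costs at least $\Lambda R/v(\xi^*(\Lambda R))$, and any other path uses only potentials up to $\xi^*(\Lambda R)$. This gives the lower bound. For the upper bound, go first to the best site of $B(\delta R)$ and then straight to $Rz$. By \eqref{eq:shells} and Lemma \ref{le:cover}, the first part has expected cost at most $C\tau(\delta R)\sim C\delta\tau(R)$. Letting $\delta\downarrow0$ proves the claim. The convergence of $H_R$, $M_R$ and $S_R$ now follows from \eqref{eq:U} and \eqref{eq:L}.
\end{proof}

For the rest of this section $\alpha<\infty$.

\subsection{Gates and the Poisson lilypad model}\label{ssn:gates}

For $j\ge1$ let
\[\delta_j=\sup_{p\in B(2)}\dist\big(p,\{w\in\Pi:2^{-j}<\xp(w)\le1\}\big).\]
Cover $B(2)$ by boxes of diameter $u_j=2^{-j\alpha/4d}$. A union bound gives
\begin{equation}\label{eq:gaps}
\P(\delta_j>u_j)\le C2^{j\alpha/4}\exp(-c2^{j\alpha/4}),
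\end{equation}
so $\sum_j\delta_j<\infty$ almost surely. Put $A=2d/(\alpha\gamma)\ge4$. Fix $J\ge2$ so large that (G1) below has positive probability, and put $L=10A2^J$. We say that $1$ is a \emph{gate} if:
\begin{itemize}
\item[(G1)] $\sum_{j\ge J-1}\delta_j<1/(5A)$;
\item[(G2)] exactly one $y\in\Pi\cap B(10L)$ has $\xp(y)>1$, and it satisfies $|y|<1$ and $2<\xp(y)<3$.
\end{itemize}
The point $y$ is the \emph{keeper} of the gate. The two events are independent, so their intersection has positive probability.

A number $\rho\in\{2^k:k\in\Z\}$ is a gate if $1$ is a gate for the image of $\Pi$ under $(z,x)\mapsto(z/\rho,x/\rho^{d/\alpha})$. Its keeper is the corresponding point of $\Pi$. For $\rho=2$ this map preserves the law of $\Pi$. It is ergodic, since it shifts the i.i.d.\ sequence of rescaled restrictions of $\Pi$ to dyadic annuli. So almost surely there are arbitrarily small and arbitrarily large gates.

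\begin{lem}\label{le:gate}
Let $\rho$ be a gate with keeper $y$, and let $x\in\Pi\cap B(\rho)$. Then $D(x,z)=D(x,y)+D(y,z)$ whenever $|z|\ge L\rho$, and
\begin{equation}\label{eq:gap}
\inf_{|z|\ge L\rho}D(x,z)-\sup_{|z|\le\rho}D(x,z)\ge\rho^{1-d/\alpha}.
\end{equation}
\end{lem}

\begin{proof}
By scaling take $\rho=1$. Let $|z'|=L$. Only finitely many points of $B(L)$ have potential at least $\xp(x)$. So among the paths from $x$ to $z'$ with vertices in $B(L)$ there is a cheapest one, with increasing potentials. We claim that its last vertex is $y$.

If not, all its potentials are at most $1$. For $j\ge J$, the legs with speed in $(2^{-j-1},2^{-j}]$ are consecutive. If there are any, they lead from some $p$ to some $p'$ and cost at least $2^j|p'-p|$. If $p\in B(2)$, there is a point $w$ with $|w-p|\le\delta_{j-1}$ and $\xp(w)>2^{-j+1}$. Comparison with the route $p,w,p'$ gives
\[2^j|p'-p|\le2^{j+1}\delta_{j-1}+2^{j-1}(|p'-p|+\delta_{j-1}),\]
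that is, $|p'-p|\le5\delta_{j-1}$. By (G1) and induction along the path, the path stays in $B(2)$ until it reaches a vertex with potential above $2^{-J}$. From that vertex it costs at least $L-2$. The route through $y$ costs at most $3\cdot2^J+(L+1)/2<L-2$. This contradiction proves the claim.

Now take a path from $x$ to $z$ that does not use $y$. View it as a polygonal line, and let $z'$ be its first point of norm $L$. By the claim, the cost up to $z'$ is at least $D(x,y)+|z'-y|/\xp(y)$. The leg that reaches $z'$ has speed at most $1<\xp(y)$. Going from $y$ straight to the end of that leg therefore shows that the total cost is at least $D(x,y)+D(y,z)$. The same is clear for paths that use $y$, and the reverse inequality follows by concatenation.

Finally, $D(y,z)\ge(L-1)/\xp(y)$ for $|z|\ge L$, while $D(y,z)\le2/\xp(y)$ for $|z|\le1$. This gives \eqref{eq:gap}.
\end{proof}

For $y\in\Pi$ put
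\[m_y(z,t)=\sup_{w\in\Pi}\big(\xp(w)(t-D(y,w))-|z-w|\big)_+,\]
so that $m_y(z,t)>u$ if and only if $D(y,z,u)<t$.

\begin{prop}\label{prop:poisson}
Almost surely the following hold.
\begin{itemize}
\item[(i)] Formula \eqref{eq:h} defines a continuous function $h$ on $\R^d\setminus\{0\}$, up to a constant. For $w\in\Pi$ we have $h(z)\le h(w)+D(w,z)$, with equality if $w$ is the keeper of a gate $\rho$ and $|z|\ge L\rho$.
\item[(ii)] The limits $h(0)$ and $h(\infty)$ exist, and $h(0)<h(z)<h(\infty)$ for $z\ne0$. The first is finite if and only if $\alpha>d$, and the second if and only if $\alpha<d$.
\item[(iii)] If $y$ is the keeper of a gate $\rho$ and $h(y)+t<h(\infty)$, then for all $z$,
\[m_y(z,t)\le m(z,h(y)+t)\le m_y(z,t)+3L\rho.\]
\item[(iv)] For $t^*<h(\infty)$, the maps $t\mapsto m(\cdot,t)$, $t\mapsto m_y(\cdot,t-h(y))$ and $t\mapsto s(t)$ are Lipschitz on $(-\infty,t^*]$, in the uniform and Hausdorff distances.
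\end{itemize}
\end{prop}

\begin{proof}
(i) Choose a gate $\rho$ with $L\rho\le|z|\wedge|z'|$, and let $y$ be its keeper. By Lemma \ref{le:gate}, $D(x,z)-D(x,z')=D(y,z)-D(y,z')$ for all $x\in\Pi\cap B(\rho)$. Since $D(y,\cdot)$ is Lipschitz, $h$ is well defined and continuous. The remaining statements follow from the triangle inequality and Lemma \ref{le:gate}.

(ii) Inequality \eqref{eq:gap} passes to $h$. Applied to large and to small gates, it shows that $h$ tends to $\sup h$ at infinity and to $\inf h$ at zero, and that neither value is attained. Summing it over well separated gates gives $h(\infty)=\infty$ if $\alpha\ge d$, and $h(0)=-\infty$ if $\alpha\le d$. Put $\bar h(r)=\sup_{0<|z|\le r}h(z)$. By (i),
\begin{equation}\label{eq:hbar}
0\le\bar h(2^{k+1})-\bar h(2^k)\le\frac{3\cdot2^k}{\max_{\Pi\cap B(2^k)}\xp}.
\end{equation}
The right-hand side has mean $C2^{k(1-d/\alpha)}$, which gives finiteness in the remaining cases.

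(iii) Take $\rho=1$. The lower bound follows from (i). By (i), the terms with $w=y$ or $|w|\ge L$ in the two suprema agree. Any other $w$ has $\xp(w)\le1$ and $h(y)-h(w)\le|y-w|/\xp(w)$, so
\[\xp(w)(h(y)+t-h(w))-|z-w|\le t_+-|z-y|+2|y-w|\le m_y(z,t)+3L.\]

(iv) Fix $t^{**}\in(t^*,h(\infty))$. The set $s(t^{**})$ is compact, so the potentials in it are bounded by some $V<\infty$. Only its points contribute to $m$ and $m_y$ in the given range. These functions are therefore finite, by (iii), and $V$-Lipschitz in time.

Let $t<t'\le t^*$ and $z\in s(t')\setminus\{0\}$. Take the keeper $y$ of a small gate $\rho$, and a path from $y$ to $z$ of cost at most $h(z)-h(y)+\eta$, where $0<\eta<t^{**}-t^*$. Its vertices lie in $s(t^{**})$. Walk back from $z$ until cost $t'-t+\eta$ has been removed or $y$ is reached. We move a distance at most $V(t'-t+\eta)$, and end in $s(t)$ or within $\rho$ of $0\in s(t)$. Now let $\eta,\rho\downarrow0$.
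\end{proof}

If $\alpha>d$, then $h(z)$ is the infimum of the costs of infinite paths that emanate from $0$ and end at $z$. Indeed, by (i) no such path is cheaper, and we may concatenate nearly optimal paths between the keepers of well separated small gates. So $qh$ is the function defined in \cite{OR18}.

\subsection{Reaching the keeper}\label{ssn:reach}

We use the coupling of Section \ref{ssn:background}. In this subsection and the next we allow any normalization $a\sim a(R)$ of the potential, and put $\tau=R/v(a)$. We work on the event that $1$ is a gate, with keeper $y$. A statement holds \emph{with high probability} if the probability that $1$ is a gate and the statement fails tends to $0$. For large $R$ there is a unique site $y_R\in B(10LR)$ with $\xi(y_R)>a$, and $(y_R/R,\xi(y_R)/a)\to(y,\xp(y))$.

\begin{lem}\label{le:reach}
With high probability $H(y_R)<\sigma(LR)$.
\end{lem}

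\begin{proof}
Let $V(t)$ be the largest potential visited by time $t$, and let $I(t)=\int_0^tV(s)\,ds$. With $\theta=\gamma\log R$, the process
\[\exp\big(-I(t)-2de^\theta t\big)\sum_xN(x,t)e^{\theta|x|},\]
stopped at $\sigma(LR)$, is a supermartingale. It stays below $e^R$ with probability at least $1-e^{-R}$. By \eqref{eq:crude} we may also assume that $\sigma(LR)\le R^{1-\gamma}$. Since $(\log a)/\theta\to A/2$, with high probability
\begin{equation}\label{eq:range}
|x|\le A\frac{I(t)}{\log a}+o(R)\qquad\text{whenever }t\le\sigma(LR)\text{ and }N(x,t)\ge1.
\end{equation}

To bound $I$, put $\ell_j=2^{-j}a$ and define $j^*=O(\log R)$ by $R^\gamma\le\ell_{j^*}<2R^\gamma$. For $J\le j\le j^*$ let $t_j$ be the hitting time of $\{\xi>\ell_j\}$, and let $g_j$ be the greatest distance from a site of $B(2R)$ to this set. For fixed $j$ we have $\limsup g_j/R\le\delta_j$ almost surely. Potter's bounds give $R^d\bF(\ell_j)\ge c2^{j\alpha/2}$, and $u_jR\to\infty$, both uniformly in $j\le j^*$. So the covering argument shows that $\P(g_j>u_jR)$ also obeys the bound \eqref{eq:gaps}. By (G1), with high probability
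\[\sum_{j=J}^{j^*}(g_j+3)\le\frac{R}{5A}.\]
By Lemma \ref{le:lower}, outside an event of probability $\sum_jC/\ell_j\le CR^{-\gamma}$, the particle arriving at time $t_j$ is $1$-prolific for every $j$ with $t_j<\sigma(2R)$. For each such $j>J$,
\[t_{j-1}-t_j\le\frac{2(g_{j-1}+3)\log a}{\ell_j},\qquad\text{so}\qquad I(t_{j-1})-I(t_j)\le4(g_{j-1}+3)\log a.\]
Also $I(t_{j^*}\wedge\sigma(2R))\le\ell_{j^*}R^{1-\gamma}\le2R$. Adding up, $I(t_J\wedge\sigma(2R))\le(R\log a)/A$ for large $R$. By \eqref{eq:range} this forces $t_J<\sigma(2R)$.

The prolific particle at time $t_J$ is within $3R$ of $y_R$, so $H(y_R)\le t_J+7\cdot2^J\tau$. Before $H(y_R)\wedge\sigma(LR)$ we have $V\le a$. Hence
\[I\big(H(y_R)\wedge\sigma(LR)\big)\le8\cdot2^JR\log a.\]
As $8A2^J<L$, another application of \eqref{eq:range} finishes the proof.
\end{proof}

\subsection{Beyond the gate}\label{ssn:beyond}

When $y_R$ is hit, the logarithm of the population may already be of order $R\log a$. We must show that these particles give the system no head start. The reason is that a population large enough to do so would have hit $y_R$ sooner. For $z\in R^{-1}\Z^d$ and $t\in\R$ write $\hat N(z,t)=N(Rz,H(y_R)+t\tau)$.

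\begin{prop}\label{prop:beyond}
Let $t^*,\eps>0$ be functions of $\Pi$ with $t^*+2\eps<h(\infty)-h(y)$. With high probability $\zeta>H(y_R)+t^*\tau$ and, for all $z\in R^{-1}\Z^d$, $t\le t^*$ and $u\ge0$:
\begin{itemize}
\item[(a)] if $\hat N(z,t)\ge a^{uR}$ and $|z|+u\ge10L$, then $D(y,z,u)\le t+\eps$;
\item[(b)] if $D(y,z,u)\le t-\eps$, then $\hat N(z,t)\ge a^{uR}$.
\end{itemize}
\end{prop}

\begin{proof}
By Proposition \ref{prop:poisson} there is an integer $\Lambda\ge10L$ with $D(y,z)>t^*+2\eps$ for $|z|\ge\Lambda$. Let $\eta\in(0,1/2)$ be small. Define the stopping time
\[T=H(y_R)\wedge\sigma(LR)\wedge\inf\big\{t:N(x,t)\ge a^{|x-y_R|+\eta R}\text{ for some }x\big\}.\]
By Lemma \ref{le:reach}, with high probability $T<\sigma(LR)$. Suppose that $T$ is triggered by the population at $x$, and put $n=|x-y_R|\le(L+1)R$. The first-child line of each particle at $x$ reaches $y_R$ within time $n/a$ with probability at least $e^{-n}a^{-n}$, independently of the others. Since $a^{\eta R}e^{-(L+1)R}\to\infty$, with high probability
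\begin{equation}\label{eq:T}
0\le H(y_R)-T\le(L+1)R/a=o(\tau).
\end{equation}
Up to and including time $T$, all particles are in $B(LR)$ and $N(x,\cdot)\le2a^{|x-y_R|+\eta R}$. In particular the hypothesis of (a) cannot hold at these times.

Apply Lemma \ref{le:upper} at time $T$, with $\ell=a$, $K=R$ and $\eta$ in place of $\eps$. Divide times by $\tau$ and positions by $R$, and put $\hat\xi(w)=1\vee(\xi(Rw)/a)$ and $\hat y=y_R/R$. Using \eqref{eq:T} and $\log(\xi\vee a)\ge\log a$, we find that with high probability the following holds. Under the hypothesis of (a) there are $y_0\in B(L)$ and $y_1,\dots,y_k$, with $\hat\xi$ strictly increasing along them, such that with $y_{k+1}=z$
\begin{equation}\label{eq:head}
\sum_{i=0}^k\frac{|y_{i+1}-y_i|}{\hat\xi(y_i)}+\frac{u}{\hat\xi(y_k)}\le t+|y_0-\hat y|+C\eta.
\end{equation}
Here $C$ depends only on $t^*$ and $L$.

We claim that there is then a path from $\hat y$, with all potentials above $1$, of cost at most $t+C\eta$. This is clear if $y_0=\hat y$. Otherwise $\hat\xi(y_0)=1$. If $k\ge1$ and $y_1=\hat y$, we delete the first leg, which costs exactly $|y_0-\hat y|$. In the remaining cases put $u'=u$ if $k=0$, and $u'=0$ if $k\ge1$. Then $|y_1|+u'\ge10L$, by hypothesis or by (G2) respectively. Since $|y_0-\hat y|\le L+1$,
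\[|y_1-y_0|+u'-|y_0-\hat y|\ge|y_1-\hat y|+u'-2(L+1)\ge\frac{|y_1-\hat y|+u'}{2}.\]
As $\hat\xi(\hat y)>2$, replacing $y_0$ by $\hat y$ saves at least $|y_0-\hat y|$ in \eqref{eq:head}. This proves the claim.

The finitely many points of $\Pi_R$ in $B(\Lambda)\times(1,\infty)$ converge to those of $\Pi$. So the costs of paths through them without repeated vertices converge, uniformly over endpoints in $B(\Lambda)$ and bounded $u$. Take $C\eta<\eps/2$. If our path left $B(\Lambda)$, then for large $R$ its initial part would contradict the choice of $\Lambda$. So it stays in $B(\Lambda)$, $u$ is bounded, and (a) follows. Taking $u=0$ in (a) shows that no particle leaves $B(\Lambda R)$ by time $H(y_R)+t^*\tau$. This gives the statement about $\zeta$.

For (b), consider the boundedly many sites of $B(\Lambda R)$ with potential above $a$. By Lemma \ref{le:lower}, with high probability the first particle to visit each of them is $\eta$-prolific, provided that it arrives before $\zeta$. If $D(y,z,u)\le t-\eps$, there is a path with increasing potentials and cost at most $t-\eps/2$, and this path lies in $B(\Lambda)$. Follow the corresponding lattice sites, starting from $y_R$ at time $H(y_R)$. At these sites $\log\xi/\log a\to1$. So for small $\eta$ and large $R$ they are hit in turn before $H(y_R)+t^*\tau<\zeta$, and the prolific particle at the last one gives $\hat N(z,t)\ge a^{uR}$.
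\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssn:proof}

Apply Proposition \ref{prop:beyond} with $\rho R$ in place of $R$ and with $a=\rho^{d/\alpha}a(R)\sim a(\rho R)$. In the original units, it then holds for the keeper $y$ of any gate $\rho$, with $10L\rho$ in place of $10L$. Recall that the gates lie in a fixed countable set and that there are arbitrarily small ones. All limits below are in probability.

\emph{Hitting times.} Take $u=0$ and use Proposition \ref{prop:poisson}(i) and (ii). Uniformly on compact subsets of $\{|z|>10L\rho\}$,
\[\frac{H(Rz)-H(y_R)}{\tau(R)}\to D(y,z)=h(z)-h(y).\]
Since $\rho$ can be taken arbitrarily small, uniformly on compact subsets of $\R^d\setminus\{0\}$,
\begin{equation}\label{eq:Hconv}
\frac{H(Rz)-H(Re_1)}{\tau(R)}\to h(z)-h(e_1).
\end{equation}
Given $\Lambda>0$, choose gates $\rho,\rho'$ with $10L\rho<\rho'$ and $L\rho'<\Lambda\wedge1$. By \eqref{eq:gap} for $\rho'$, the maxima of $h$ and of $D(y,\cdot)$ over $B(\Lambda)$ are attained outside $B(\rho')$. There the two functions differ by $h(y)$. So Proposition \ref{prop:beyond} also gives
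\begin{equation}\label{eq:coverconv}
\frac{\bH(\Lambda R)-H(Re_1)}{\tau(R)}\to\bar h(\Lambda)-h(e_1).
\end{equation}

Next, $(H(Re_1)-\Theta_R)/\tau(R)\to h(e_1)$. For $\alpha=d$ both sides vanish. For $\alpha>d$, let $\Lambda\downarrow0$ in \eqref{eq:coverconv} and use \eqref{eq:start}. For $\alpha<d$, let $\Lambda\to\infty$ and use \eqref{eq:end}. With \eqref{eq:Hconv} this gives $H_R\to h$ away from $0$. For $\alpha>d$, \eqref{eq:start} extends the convergence to neighbourhoods of $0$. For the keeper $y$ of a small gate we also obtain
\begin{equation}\label{eq:shift}
\big(H(y_R)-\Theta_R\big)/\tau(R)\to h(y).
\end{equation}

\emph{Particle numbers.} By Proposition \ref{prop:beyond}, with high probability, for all $z$ and all $t\le t^*$,
\[m_y(z,t-\eps)\le\frac{\log_+\hat N(z,t)}{R\log a(R)}\le m_y(z,t+2\eps)\vee10L\rho.\]
Combine this with \eqref{eq:shift} and Proposition \ref{prop:poisson}(iii) and (iv), and note that $m$ is $1$-Lipschitz in space. Up to any fixed time before $h(\infty)$, we get $\sup|M_R-m|\le10L\rho+C\eps+o(1)$, where the random constant $C$ does not depend on $\eps$. Let $\eps\downarrow0$ and then $\rho\downarrow0$.

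\emph{Supports.} By the case $u=0$ of Proposition \ref{prop:beyond} and by \eqref{eq:shift}, the following holds with high probability on the same time interval. The set $S_R(t)$ is contained in $B(10L\rho)\cup s(t+2\eps)$, and every point of $s(t-2\eps)\setminus B(10L\rho)$ is within $d/R$ of $S_R(t)$. Both $S_R(t)$ and $s(t)$ contain $0$. By Proposition \ref{prop:poisson}(iv), their Hausdorff distance is therefore at most $10L\rho+C\eps+o(1)$, and we conclude as before.\qed

\section{Proof of the converse}\label{sec:converse}

If $\alpha\in(d,\infty]$, then $\tau$ is regularly varying with positive index. We can choose $r(T)$ with $\tau(r(T))\sim T$, and Theorem \ref{thm:main} gives (i) of Theorem \ref{thm:converse}. For the other implication, the idea is that the potentials are i.i.d.\ when listed in the order of their discovery. The limit $(h,m)$ reveals both how many sites have been found and the largest potential among them. So it determines a limit law for i.i.d.\ maxima.

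Assume (i). In this section $(h,m)$ denotes the limit given there, and we write $r=r(T)$ and $\beta=\beta(T)=b(T)/T$. Particles move by nearest-neighbour steps, so $\sigma(\Lambda r)/T$ converges in law to $\min_{|z|=\Lambda}h(z)$. This tends to infinity with $\Lambda$. By Theorem \ref{thm:discrete} we must have $\zeta=\infty$, and the functions
\[h_T(z)=h_\xi(rz)/T,\qquad m_T(z,t)=m_\xi(rz,tT)/b(T)\]
also converge in law to $(h,m)$. Moreover the radii of the sets $\{h_T\le t\}$ are tight.

After coupling and passing to a subsequence, we may suppose that the convergence is almost sure, and that for each $t$ these radii stay bounded. This does no harm, since the limits in law obtained below depend only on the law of $(h,m)$. Put
\[V_T(t)=\frac1\beta\max\{\bx(y):h_\xi(y)\le tT\},\qquad V(t)=\sup_{z,\ 0\le s<s'\le t}\frac{m(z,s')-m(z,s)}{s'-s}.\]

\begin{lem}\label{le:V}
Almost surely $V$ is finite, $V(t)>0$ for large $t$, and for all $t>0$
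\[V(t)\le\liminf V_T(t)\le\limsup V_T(t)\le V(t+).\]
Moreover $\beta\to\infty$ and $Tv(\beta)/r$ is bounded.
\end{lem}

\begin{proof}
The function $m_T$ is $V_T(t)$-Lipschitz in time on $[0,t]$, which gives the first inequality. Let $ry_T$ attain the maximum in $V_T(t)$, and let $t'>t$. The triangle inequality for $h_\xi$ gives $m_T(y_T,h_T(y_T))=0$, while
\[m_T(y_T,t')\ge V_T(t)\big(t'-h_T(y_T)\big).\]
Along convergent subsequences of $y_T$ we see that $\limsup V_T(t)$ is finite and at most $V(t')$. Since $m(\cdot,0)=0$ and $m\not\equiv0$, we have $V(t)>0$ for large $t$. As $\xi$ is unbounded, $\beta V_T(1)\to\infty$ in probability, so $\beta\to\infty$.

Suppose that $Tv(\beta)/r\to\infty$ along some sequence, and take $t$ with $V(t)>0$. Then for every $z$,
\[h_T(z)\le t+\frac{r|z-y_T|+d}{Tv(\beta V_T(t))}\to t.\]
This contradicts $h(z)\to\infty$.
\end{proof}

\begin{lem}\label{le:vol}
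Let $\Vol(t)$ be the Lebesgue measure of $\{h\le t\}$, and let $n(t)=\#\{y\in\Z^d:h_\xi(y)\le t\}$. Almost surely $\Vol$ is an increasing homeomorphism of $[0,\infty)$, and $n(tT)/r^d\to\Vol(t)$ locally uniformly.
\end{lem}

\begin{proof}
The function $h$ is continuous, vanishes at $0$ and tends to infinity. It therefore suffices to show that all its level sets are null.

For a site $z\neq0$, take an optimal path for $h_\xi(z)$ with increasing potentials. Its last leg has speed at least $|z|/h_\xi(z)$, so
\[h_\xi(z')\le h_\xi(z)\Big(1+\frac{|z'-z|}{|z|}\Big).\]
This passes to the limit, and so $h$ is locally Lipschitz away from $0$.

On the other hand, by Lemma \ref{le:V} the rescaled speeds $Tv(\bx(y))/r$ along an optimal path to $rz$ are bounded by some $C$ independent of $T$. Hence $h(z)>0$ for $z\neq0$. Realise each leg as a shortest lattice path, walk back from $rz$, and pass to the limit. For each $\eta\in(0,h(z))$ this yields a point $z'$ with $|z'-z|\le C\eta$ and $h(z')\le h(z)-\eta$. So $\nabla h(z)\ne0$ wherever it exists. But the gradient of a Lipschitz function exists and vanishes almost everywhere on each level set. The level sets are therefore null.
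\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}, (i) implies (ii)]
List the sites by Dijkstra's algorithm. That is, $z_1=0$, and $z_{n+1}$ minimizes
\[z\mapsto\min_{i\le n}\Big\{h_\xi(z_i)+\frac{|z-z_i|}{v(\bx(z_i))}\Big\}\]
over the sites not yet listed, with ties broken by a fixed order. The minimum equals $h_\xi(z_{n+1})$. Since $h_\xi\to\infty$, all sites appear, in non-decreasing order of $h_\xi$. The site $z_{n+1}$ is determined by $\xi(z_1),\dots,\xi(z_n)$, so the sequence $(\xi(z_n))$ is i.i.d.\ with the law of $\xi(0)$. Also
\[V_T(t)=\frac1\beta\max_{i\le n(tT)}\bx(z_i).\]

For all but countably many $u>0$, the monotone function $V\circ\Vol^{-1}$ is almost surely continuous at $u$. For such $u$, Lemmas \ref{le:V} and \ref{le:vol} give
\begin{equation}\label{eq:evt}
\frac1\beta\max_{i\le ur^d}\bx(z_i)\to Y:=V(\Vol^{-1}(u))\qquad\text{in law}.
\end{equation}
Fix $u$ so large that $\P(Y>0)>0$. The $p$-quantile of the maximum of $n$ copies of $\bx(0)$ is $a((1-p^{1/n})^{-1/d})$, and $1-p^{1/n}\sim\log(1/p)/n$. By \eqref{eq:evt} and the monotonicity of $a$, there is thus a finite non-decreasing function $\psi$, positive for large arguments, such that
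\begin{equation}\label{eq:psi}
a(\lambda r(T))/\beta(T)\to\psi(\lambda)\qquad\text{at every continuity point $\lambda$ of }\psi.
\end{equation}

By Lemma \ref{le:vol}, both $n(T)/r(T)^d$ and $n(T)/r(T+1)^d$ converge in law to $\Vol(1)\in(0,\infty)$. Hence $r(T+1)/r(T)\to1$, and every large $R$ equals $(1+o(1))r(T)$ for some large $T$. By \eqref{eq:psi}, $a(\lambda R)/a(\lambda'R)\to\psi(\lambda)/\psi(\lambda')$ as $R\to\infty$, for all large continuity points $\lambda,\lambda'$. By the characterization theorem $a$ is regularly varying. Its index is non-negative, so $\xi$ has a tail index $\alpha\in(0,\infty]$.

Finally, \eqref{eq:psi} now shows that $\beta\asymp a(r)$, so Lemma \ref{le:V} gives $T\le C\tau(r)$. If $\alpha\le d$, then the function $h$ of Proposition \ref{prop:poisson} tends to $-\infty$ at the origin. Since $H\ge0$, \eqref{eq:Hconv} then implies that $H(Re_1)/\tau(R)\to\infty$ in probability. So $H(re_1)/T\to\infty$, which contradicts (i). Hence $\alpha>d$.
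\end{proof}

\section{Proof of the critical growth law}\label{sec:critical}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
For $\alpha=d$ the scaling map of Section \ref{ssn:gates} leaves costs unchanged. So the increments in \eqref{eq:hbar} form a stationary, ergodic and integrable sequence. Their mean is positive because $h(\infty)=\infty$. Define
\begin{equation}\label{eq:mu}
\mu=\frac{\E[\bar h(2)-\bar h(1)]}{\log2}.
\end{equation}
By the ergodic theorem,
\[\eps_n:=\E\Big|\frac{\bar h(2^n)-\bar h(1)}{n}-\mu\log2\Big|\to0.\]

Put $\tau_k=\tau(2^k)$ and $\Delta_k=(\bH(2^{k+1})-\bH(2^k))\wedge12Q_k$. By Lemma \ref{le:cover}, the truncation almost surely affects only finitely many $k$, and $\Delta_k/\tau_k$ is bounded in $L^2$. Since $\tau$ is slowly varying, \eqref{eq:coverconv} and uniform integrability give, for each $n$,
\[\lim_{k\to\infty}\ \frac{\E\big|\sum_{i=k}^{k+n-1}(\Delta_i-\tau_i\mu\log2)\big|}{\sum_{i=k}^{k+n-1}\tau_i}=\eps_n.\]
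Sum over blocks of length $n$, and then let $n\to\infty$. If $\sum_i\tau_i=\infty$, we get in probability
\[\bH(2^k)\sim\mu\log2\sum_{i<k}\tau_i\sim\mu\int_1^{2^k}\tau(r)\frac{dr}{r}.\]
If $\sum_i\tau_i<\infty$, then $\zeta<\infty$, and in the same way $\zeta-\bH(2^k)\sim\mu\int_{2^k}^\infty\tau(r)\,dr/r$. By Karamata's theorem, $\tau(2^k)$ is negligible compared with the relevant integral. For $2^k\le R<2^{k+1}$, the differences $H(Rz)-\bH(2^k)$ and $\sigma(R)-\bH(2^k)$ are tight on the scale $\tau(2^k)$, by \eqref{eq:Hconv} and \eqref{eq:coverconv}. This proves the first statement, and the same statement for $\sigma(R)$.

In the Pareto case $\tau(R)=\log R$ for $R\ge e$. So $\sigma(R)$ and $H(Re_1)$ are both asymptotic to $\frac\mu2(\log R)^2$ in probability. Inverting the first relation gives the limit for the range. For the population, let $R_\pm=\exp((1\pm\eps)\sqrt{2t/\mu})$. With probability tending to one,
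\[H(R_-e_1)+\tau(R_-)\le t\le H(R_+e_1)+\tau(R_+).\]
By Theorem \ref{thm:main}, the logarithm of the total population at time $H(Re_1)+\tau(R)$, divided by $R\log R$, converges in law to $\max_zm(z,1)\in(0,\infty)$. The total population is non-decreasing in time, and the last limit follows.
\end{proof}

\end{document}
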